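\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[An explicit counterexample to Sobolev regularity]{An explicit counterexample to Sobolev regularity for degenerate Monge-Amp\`{e}re equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mooney's theorem that convex solutions to
$$\det D^2u \leq 1, \quad u|_{\partial \Omega} = 0$$
can fail to be $W^{2,1}$ in every dimension $n \geq 2$. The example is given by one formula, built from the logarithmic potential of the Cantor measure. Its Monge-Amp\`{e}re measure is the characteristic function of an open set.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the second derivatives of convex solutions to
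\begin{equation}\label{DMA}
 \det D^2u = \rho \leq 1 \text{ in } \Omega, \quad u|_{\partial \Omega} = 0,
\end{equation}
on a bounded convex domain $\Omega \subset \R^n$. The equation is meant in the Alexandrov sense: the Borel measure $E \mapsto |\partial u(E)|$ has density $\rho$. On open sets where $u$ is $C^2$, the density of this measure is the usual Hessian determinant (see \cite[Chapter 1]{Gut}).

When $\rho$ is bounded away from zero, De Philippis and Figalli \cite{DF} proved that $u \in W^{2,1}_{loc}$, a result with applications to the semigeostrophic equation \cite{ACDF}. This was improved to $W^{2,1+\epsilon}_{loc}$ in \cite{DFS} and \cite{Sch}, and the best exponent in the plane was recently determined in \cite{LYYZ}.

Mooney \cite{M} showed that the lower bound on $\rho$ cannot be dropped. For $n \geq 3$ he found solutions whose gradient jumps. A theorem of Alexandrov \cite{A} rules this out for $n = 2$, and there the Hessian of Mooney's example has a Cantor part instead. That example is a limit of sums of rescaled functions modeled on a cusp. The determinants of the sums are controlled by an estimate on how the summands interact, together with an induction over the stages of the Cantor set. De Philippis and Tione \cite{DT} later obtained strictly convex examples with $0 < \rho < 1$ almost everywhere.

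Our purpose is to give a simpler proof of the main theorem of \cite{M}. We write the solution down and compute its determinant exactly, so no approximation or induction is needed, and the planar example also serves in higher dimensions.

From \cite{M} we keep the plan of taking $u(x,y) = f(y)$ in a vertical strip, with $f'$ a Cantor function. The difficulty is to make $u$ grow outside the strip while keeping $\det D^2u$ bounded. We do this by asking that $\det D^2u = 1$ wherever $u_x \neq 0$. The partial Legendre transform in $x$ turns this condition into the Laplace equation in a half-plane $\{s > 0\}$, where $s = u_x$, and it collapses the strip onto the line $\{s = 0\}$. We therefore extend $f$ to a harmonic function $h(s,y)$ and transform back. There is room for the strip as long as $h_s$ is bounded above. Since $h_s$ is a logarithmic potential of $f''$, this holds for the Cantor function.

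The link between $\det D^2u = 1$ and harmonic functions is classical; see \cite{J}, and \cite{DS} for the partial Legendre transform in degenerate problems. The closest uses that we know of are by Mooney and Rakshit \cite{MR}, who apply the transform to $\det D^2u = \chi_{\{y > 0\}}$, and by Rakshit and Sen \cite{RS}, who invert it to construct optimal transport maps from holomorphic functions. The Jacobian computation in Proposition \ref{Extension} is the standard one, which also appears in \cite{RS}. Our contribution is to apply it with singular boundary data of bounded potential.

We prove:

\begin{thm}\label{Main}
 For each $n \geq 2$, there are a bounded convex domain $\Omega \subset \R^n$ and a convex solution $u \in C(\overline{\Omega})$ to $(\ref{DMA})$ such that $u \notin W^{2,1}_{loc}(\Omega)$. Moreover, $\rho$ can be taken to be the characteristic function of an open set.
\end{thm}

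\begin{rem}
 The first assertion is the main theorem of \cite{M}. That paper also proves a separate result on the propagation of singularities, which we neither use nor reprove.
\end{rem}

In Section \ref{Plane} we construct the example in the plane. In Section \ref{HighDim} we pass to higher dimensions by adding a quadratic function of the remaining variables.

\section{The Case $n = 2$}\label{Plane}

Let $\mu$ be the Cantor measure on $[0,1]$. It gives mass $2^{-k}$ to each of the $2^k$ intervals of length $3^{-k}$ that remain at stage $k$ of the middle-thirds construction, and it is supported on a set of Lebesgue measure zero.

For $z = s + iy$ with $s > 0$, and with the principal branch of the logarithm, let
$$K(s,y) = \operatorname{Re}(z - z\log z) = s + y \arctan(y/s) - s\log|z|.$$
This function extends continuously to $\{s \geq 0\}$ with $K(0,y) = \frac{\pi}{2}|y|$. Since the derivative of $z - z \log z$ is $-\log z$, for $s > 0$ we have
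$$K_s = -\log|z|, \qquad K_{yy} = -K_{ss} = \frac{s}{|z|^2} > 0.$$
Define
$$h(s,y) = \int K(s,y-t)\,d\mu(t), \qquad f(y) = h(0,y) = \frac{\pi}{2}\int |y-t|\,d\mu(t).$$
Then $f'' = \pi\mu$ in the sense of distributions. The function $h$ is continuous in $\{s \geq 0\}$ and smooth in $\{s > 0\}$, where
\begin{equation}\label{Harmonic}
 h_{yy} = -h_{ss} > 0, \qquad h_s = -\int \log|s + i(y-t)|\,d\mu(t) \leq -\log s.
\end{equation}

The only estimate we need is the familiar fact that $\mu$ has bounded potential.

\begin{lem}\label{Potential}
 We have $h_s < 5$ in $\{s > 0\}$.
\end{lem}
\begin{proof}
The intervals at stage $k$ have length $3^{-k}$ and are at least $3^{-k}$ apart, so at most two of them meet $\{t : |y-t| < 3^{-k}\}$. This set therefore has $\mu$-measure at most $2^{1-k}$. Integrating the inequality
$$-\log|s + i(y-t)| \leq -\log|y-t| \leq \log 3\, \sum_{k \geq 0} \chi_{\{|y-t| < 3^{-k}\}}$$
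against $\mu$ gives $h_s \leq 4\log 3 < 5$.
\end{proof}

Our example is
\begin{equation}\label{Example}
 u(x,y) = \max_{s \geq 0}\,\big\{h(s,y) + s(|x| - 6)\big\}.
\end{equation}
By (\ref{Harmonic}), the expression in braces is concave in $s$ and tends to $-\infty$ as $s \to \infty$, so the maximum is attained. For each $s \geq 0$ the expression is convex in $(x,y)$. Hence $u$ is a convex function on $\R^2$, and it is even in $x$.

\begin{prop}\label{Extension}
 The function $u$ has the following properties.
 \begin{enumerate}
  \item[(i)] $u(x,y) = f(y)$ for $|x| \leq 1$.
  \item[(ii)] The sublevel sets of $u$ are bounded.
  \item[(iii)] There is an open set $A \subset \R^2$ on which $u$ is smooth with $\det D^2u = 1$, and such that $\partial u(\R^2 \setminus A) \subset \{0\} \times \R$.
 \end{enumerate}
\end{prop}

\begin{proof}
{\bf Proof of (i):} If $|x| \leq 1$, then $h_s + |x| - 6 < 0$ by Lemma \ref{Potential}, so the maximum in (\ref{Example}) occurs at $s = 0$.

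{\bf Proof of (ii):} Since $K(1,\cdot)$ is even and convex, $h(1,y) \geq K(1,0) = 1$. Taking $s = 1$ and $s = 0$ in (\ref{Example}) gives
$$u \geq |x| - 5 \quad \text{ and } \quad u \geq f(y) \geq \frac{\pi}{2}(|y| - 1).$$

{\bf Proof of (iii):} For $s > 0$ let
$$\Phi(s,y) = (6 - h_s(s,y),\, y).$$
Since $h_{ss} < 0$, the map $\Phi$ is injective and has positive Jacobian $-h_{ss}$. It is thus a diffeomorphism from $\{s > 0\}$ onto an open set $A_+$, which lies in $\{x > 1\}$ by Lemma \ref{Potential}.

If $(x,y) = \Phi(s,y)$, then $h_s + x - 6 = 0$, so by concavity the maximum in (\ref{Example}) occurs at $s$. Thus in $A_+$ we have
$$u(x,y) = h(s,y) + s(x-6),$$
where $s$ is a smooth function of $(x,y)$. When we differentiate, the derivatives of $s$ are multiplied by $h_s + x - 6 = 0$. Therefore
\begin{equation}\label{Gradient}
 \nabla u(\Phi(s,y)) = (s,\, h_y(s,y)).
\end{equation}
Taking the Jacobian determinant of each side in $(s,y)$ gives
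$$(\det D^2u)(\Phi) \cdot (-h_{ss}) = h_{yy}.$$
By (\ref{Harmonic}), $\det D^2u = 1$ in $A_+$. In particular, $u_{xx} > 0$ there.

Now suppose that $(p,q) \in \partial u(x,y)$ with $p > 0$, and write $(x_0,y) = \Phi(p,y)$. The convex function $u(\cdot,y)$ has a supporting line of slope $p$ at $x$, and by (\ref{Gradient}) also at $x_0$. It is therefore affine between these points. Since $u_{xx}(x_0,y) > 0$, this forces $x = x_0$, so $(x,y) \in A_+$.

As $u$ is even in $x$, property (iii) follows with $A$ the union of $A_+$ and its reflection in the $y$ axis.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main} for $n = 2$}]
A line has zero area, so (iii) shows that $\det D^2u = \chi_A$ in the Alexandrov sense. By (ii), $\Omega = \{u < 2\}$ is a bounded convex domain, and $u - 2$ solves (\ref{DMA}) in $\Omega$.

Since $f \leq \pi/2 < 2$ on $[0,1]$, property (i) shows that $\Omega$ contains the rectangle $[-1,1] \times [0,1]$, and that
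$$u_{yy} = \pi\, dx \otimes \mu \quad \text{ in } \quad \{|x| < 1\}$$
as distributions. This measure gives positive mass to a Lebesgue null subset of the rectangle. Hence $u \notin W^{2,1}_{loc}(\Omega)$.
\end{proof}

\begin{rem}
 Let $U(y) = -\int \log|y-t|\,d\mu(t)$. As $s$ decreases from $\infty$ to $0$, $h_s(s,y)$ increases from $-\infty$ to $U(y)$. Hence
 $$A = \{|x| > 6 - U(y)\}.$$
 Free boundaries in Monge-Amp\`{e}re obstacle problems have a similar description, as graphs of the normal derivative of a partial Legendre transform (see \cite{JTX}).
\end{rem}

\begin{rem}
 The proof of Proposition \ref{Extension} applies to any compactly supported probability measure $\mu$ whose potential $U$ is bounded above, with $1 + \sup U$ in place of $6$. The Dirac mass, for which $f$ has a corner, is excluded by this condition, in agreement with Alexandrov's theorem.
\end{rem}

\section{The Case $n \geq 3$}\label{HighDim}

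Denote points of $\R^n$ by $(x,y,\xi)$ with $\xi \in \R^{n-2}$, and let $u$ be given by (\ref{Example}).

\begin{proof}[{\bf Proof of Theorem \ref{Main} for $n \geq 3$}]
The function
$$w(x,y,\xi) = u(x,y) + \frac{1}{2}|\xi|^2$$
is convex and has bounded sublevel sets. In $A \times \R^{n-2}$ it is smooth, with $\det D^2w = 1$. At any other point, the first two components of a subgradient of $w$ form a subgradient of $u$ at a point outside $A$. By Proposition \ref{Extension} (iii), all such subgradients of $w$ lie in the hyperplane $\{0\} \times \R^{n-1}$, which has zero volume. Thus
$$\det D^2w = \chi_{A \times \R^{n-2}}$$
in the Alexandrov sense, and $w - 2$ solves (\ref{DMA}) in $\Omega = \{w < 2\}$.

The domain $\Omega$ contains $[-1,1] \times [0,1] \times \{|\xi| \leq 1/2\}$, and in $\{|x| < 1\}$ we have $w_{yy} = \pi\,dx \otimes \mu \otimes d\xi$. This measure gives positive mass to a Lebesgue null subset of that compact set, so $w \notin W^{2,1}_{loc}(\Omega)$.
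\end{proof}

\end{document}
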